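\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\title{A short proof of a sum-product inequality in fields of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A direct proof is given of the bound
$$\max(|A\cdot A|,\,|A+A|)\geq \frac{1}{\sqrt6}\,|A|^{1+\frac14}$$
for $A\subset\F_p^*$ with $|A|\leq p^{2/3}$, which contains Rudnev's inequality with the exponent $1+\frac1{11}$. The only tools are linear algebra and counting the roots of polynomials in one variable.
\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be a prime. For subsets $A,B$ of the field $\F_p$, write $A+B$, $A-B$, $A\cdot B$ and $A:B$ for the sets of sums, differences, products and ratios of an element of $A$ and an element of $B$.

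Bourgain, Katz and Tao (\cite{BKT}) and Konyagin (\cite{Ko}) showed that, for some absolute $c,\delta>0$, every $A\subset\F_p^*$ with $|A|<\sqrt p$ satisfies
$$
\max(|A\cdot A|,\,|A+A|)\geq c|A|^{1+\delta}.
$$
Up to logarithmic factors, the values $\delta=\frac1{14},\frac1{13},\frac1{12}$ were reached in turn by Garaev (\cite{Ga}), Katz and Shen (\cite{KS}), and Bourgain and Garaev (\cite{BG}). Rudnev (\cite{Ru}) then proved, in the same range, that
\begin{equation}\label{rud}
\max(|A\cdot A|,\,|A+A|)\geq c\,\frac{|A|^{1+\frac1{11}}}{\log^{\frac4{11}}|A|}.
\end{equation}
His argument combines multiplicative energy, Pl\"unnecke--Ruzsa inequalities, a covering lemma and an analysis of several cases.

Later progress came from incidence geometry. Roche-Newton, Rudnev and Shkredov (\cite{RRS}) derived $\delta=\frac15$ from Rudnev's point-plane theorem, and Mohammadi and Stevens (\cite{MS}) reached $\frac14$ up to logarithms. In 2026 Lewko (\cite{Le}) and, independently, Miao and Xie (\cite{MX}) proved a Szemer\'edi--Trotter theorem over $\F_p$; Yu (\cite{Yu}) explains and compares the two proofs. Inserted into the argument of Elekes (\cite{El}), this theorem gives $\delta=\frac14$ for $|A|\leq p^{2/3}$ (see \cite{MX}), and with more work it gives somewhat larger exponents for smaller sets (see \cite{Le}). This appears to have been the simplest route to (\ref{rud}) so far.

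Both proofs of the incidence theorem begin by constructing a polynomial in three variables which vanishes on lifts of the given lines. The harder part comes afterwards. One passes to the square-free part of the polynomial and splits off the factors killed by a directional derivative. One then shows that what is left is coprime to its derivative, and applies an estimate of B\'ezout type. Finally, a separate count deals with the exceptional points or lines.

The observation of this note is that for sums and products all of this second part can be skipped. The lines of Elekes, $y=c(x-b)$, come in pencils whose centres $(b,0)$ lie on the $x$-axis. A polynomial vanishing on $n$ lines of a pencil, once restricted to the axis, has a root of multiplicity at least $n$ at the centre. If the third variable is taken to be the position of the centre, then setting $y=0$ yields a space of polynomials in \emph{one} variable which has small dimension and many roots of high multiplicity. Its Wronskian has more roots than its degree permits, and the proof ends there.

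\medskip
Here is the resulting inequality.
\begin{theorem}\label{main}
Let $A,C\subset\F_p^*$ and $B\subset\F_p$ have $n\geq1$ elements each. Then
\begin{equation}\label{three}
|A+B|\,|A\cdot C|\;\geq\;\frac16\min\big(n^{5/2},\,pn\big).
\end{equation}
In particular, if $|A|\leq p^{2/3}$, then
$$
\max(|A\cdot A|,\,|A+A|)\;\geq\;\frac1{\sqrt6}\,|A|^{1+\frac14}.
$$
\end{theorem}
\begin{remark}
The choices $B=-A$ and $C=\{a^{-1}:a\in A\}$ give the same bound with $A-A$ in place of $A+A$, with $A:A$ in place of $A\cdot A$, or with both changes. Since $\frac14>\frac1{11}$ and $p^{2/3}>\sqrt p$, this covers (\ref{rud}) and all its variants in \cite{Ru}, with no logarithm.
\end{remark}

Below, all polynomials have coefficients in $\F_p$. Equations between them are identities of polynomials, rather than of functions on $\F_p$, and $f^{(i)}$ is the $i$th formal derivative of $f$.

\subsection{Acknowledgments}
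The closest earlier work is that of Miao and Xie. The bound of Theorem \ref{main} for $A=B=C$ is in \cite{MX}, with an unspecified constant. Lemma \ref{interp}, and its use to obtain (\ref{line}), are their interpolation step (\cite[Section 3]{MX}), with the slope of a line replaced by its $x$-intercept. The configuration of points and lines is from \cite{El}. Lemma \ref{wr} is a standard Wronskian estimate, proved as in the work of Guruswami and Kopparty on subspace designs (\cite{GK}); it plays a role similar to that of the multiplicity lemma in \cite{Le}. The contribution here is the restriction to the axis, which joins the two lemmas. No result from the literature is used without proof.

\section{Lemmata}
Two lemmas are needed. The first provides a polynomial which vanishes to order $r$ at each point $(s,u)$ of a given set, along the line joining that point to a variable point $(z,0)$.

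\begin{lemma}\label{interp}
Let $E\subset\F_p^2$, and let $d,r$ be positive integers with $4r|E|\leq d^2$. There is a non-zero polynomial $Q(x,y,z)$, of total degree less than $d$ in $x,y$ and of degree less than $r$ in $z$, such that
\begin{equation}\label{jet}
t^r\ \text{ divides }\ Q\big(s+t(s-z),\,u+tu,\,z\big)\qquad\text{for all }(s,u)\in E.
\end{equation}
\end{lemma}
\begin{proof}
In the first two arguments of $Q$ in (\ref{jet}), the variable $z$ occurs only through the product $tz$. So for $i<r$ the coefficient of $t^i$ is a polynomial in $z$ of degree less than $i+r<2r$. Hence (\ref{jet}) amounts to at most $2r^2|E|$ homogeneous linear equations in the coefficients of $Q$. The number of unknowns is $r\,d(d+1)/2>2r^2|E|$, so there is a non-zero solution.
\end{proof}

The second limits the multiple roots that occur in a small family of polynomials in one variable.

\begin{lemma}\label{wr}
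Let $r\leq n$ and $d\leq p$ be positive integers. Let $q(x,z)$ be a non-zero polynomial, of degree less than $d$ in $x$ and less than $r$ in $z$. If $(x-b)^n$ divides $q(x,b)$ for $n$ distinct values $b\in\F_p$, then $(n-r)^2<rd$.
\end{lemma}
\begin{proof}
Write $q=\sum_{k<r}q_k(x)z^k$. The span $V$ of the $q_k$ contains every $q(x,b)$ and has dimension $m$, where $1\leq m\leq r$. Choose a basis $f_1,\ldots,f_m$ of $V$ consisting of monic polynomials of degrees $d_1<\cdots<d_m$, and put
$$
W=\det\big(f_j^{(i)}\big)_{0\leq i<m,\ 1\leq j\leq m}.
$$
The coefficient of $x^{d_1+\cdots+d_m-\binom m2}$ in $W$ is the Vandermonde determinant
\begin{equation}\label{van}
\det\big(d_j(d_j-1)\cdots(d_j-i+1)\big)_{i,j}=\prod_{j<l}(d_l-d_j),
\end{equation}
which is non-zero in $\F_p$ because $d_m<p$. Thus $W\neq0$, and $\deg W<rd$.

As $q$ has degree less than $r$ in $z$, at least $n-r$ of the given values $b$ have $q(x,b)\neq0$. For each of these, take a basis of $V$ containing $q(x,b)$. The change of basis multiplies $W$ by a non-zero constant, and one column of the new determinant is divisible by $(x-b)^{n-r}$. So $W$ has at least $n-r$ distinct roots of multiplicity at least $n-r$, whence $(n-r)^2\leq\deg W<rd$.
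\end{proof}

\section{Proof of Theorem \ref{main}}
Put $E=(A+B)\times(A\cdot C)$ and $M=\min(\sqrt n,\,p/n)$. Then (\ref{three}) reads $|E|\geq Mn^2/6$, so suppose that $|E|<Mn^2/6$. Since $|E|\geq n^2$, this forces $M>6$. Set
$$
r=\lfloor M\rfloor-1,\qquad d=rn.
$$
Then $r\leq\sqrt n-1$ and $d\leq p$. Also $r>2M/3$, so that $4r|E|\leq d^2$. Let $Q$ be the polynomial given by Lemma \ref{interp}.

Fix $b\in B$ and $c\in C$, and consider $\phi(w)=Q(b+w,\,cw,\,b)$, which has degree less than $rn$. For $a\in A$, condition (\ref{jet}) with $(s,u)=(a+b,\,ac)$ and $z=b$ says that $t^r$ divides $\phi(a+at)$. As $a\neq0$, each of the $n$ elements $a\in A$ is a root of $\phi$ of multiplicity at least $r$. Therefore $\phi=0$, that is,
\begin{equation}\label{line}
Q\big(x,\,c(x-b),\,b\big)=0\qquad\text{for all }b\in B,\ c\in C.
\end{equation}

Now divide $Q$ by the highest power of $y$ that divides it, and call the quotient $Q$ again. This preserves the degree bounds and, since $0\notin C$, the identities (\ref{line}). It also ensures that
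$$
q(x,z)=Q(x,0,z)
$$
is not zero. Let $b\in B$. By (\ref{line}), $Q(x,y,b)$, viewed as a polynomial in $y$ over the integral domain $\F_p[x]$, has the $n$ distinct roots $c(x-b)$, $c\in C$. It is therefore divisible by $\prod_{c\in C}\big(y-c(x-b)\big)$. Setting $y=0$, one finds that
$$
(x-b)^n\ \text{ divides }\ q(x,b)\qquad\text{for all }b\in B.
$$
Lemma \ref{wr} gives $(n-r)^2<r^2n$, and so
$$
n<r(\sqrt n+1)\leq(\sqrt n-1)(\sqrt n+1)=n-1.
$$
This contradiction establishes (\ref{three}). The second assertion of the theorem is the case $B=C=A$, since $n^{5/2}\leq pn$ when $n\leq p^{2/3}$. $\Box$

\medskip
To close, note that the characteristic enters only through (\ref{van}). The same proof therefore works for finite subsets of any field of characteristic $p$, and in characteristic zero with the term $pn$ omitted. The condition $d\leq p$ in Lemma \ref{wr} cannot be relaxed, as one sees from $q=x^p-z$, for which $q(x,b)=(x-b)^p$ for every $b\in\F_p$.

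\end{document}
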